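\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\def\proof{\par\medskip\noindent {\sc Proof. }}
\def\done{\hfill $\blacksquare$\par\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1}\ }
\def\intg{\mathbb Z}
\def\rea{\mathbb R}
\def\com{\mathbb C}
\def\ra{\rightarrow}

\title{The components of the moduli space of polarized manifolds of $K3^{[n]}$-type can be counted on a single Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Apostolov's enumeration of the connected components of the moduli space of polarized irreducible symplectic manifolds of $K3^{[n]}$-type. Earlier proofs rest on Markman's computation of the monodromy group by means of moduli spaces of sheaves. We replace that computation by two direct arguments on a Hilbert scheme of points.
\end{abstract}

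\section{Introduction}

Among the higher-dimensional analogues of K3 surfaces, the most studied are the deformations of the Hilbert scheme $S^{[n]}$ of $n\geq 2$ points on a K3 surface $S$. They are \emph{irreducible symplectic (IS) manifolds}: compact, K\"ahler and simply connected, with $H^0(X,\Omega_X^2)$ spanned by a symplectic form. One says that they are \emph{of $K3^{[n]}$-type}. For such an $X$, the \emph{Beauville form} $(\cdot,\cdot)$ makes $H^2(X,\intg)$ an even lattice of signature $(3,20)$ (cf. [Bea1], [Huy1]).

By a \emph{polarization} we mean a primitive ample class $\ell\in H^2(X,\intg)$. Its \emph{degree} is $(\ell,\ell)=2d$, its \emph{divisibility} is the integer $t>0$ with $(\ell,H^2(X,\intg))=t\intg$, and its \emph{type} is the isometry class of the pair $(H^2(X,\intg),\ell)$. The divisibility divides $2d$ and $2n-2$. Polarized manifolds of $K3^{[n]}$-type with given $d$ and $t$ have a quasi-projective coarse moduli space $\mathcal V_n^{d,t}$ ([Vie], cf. [GHS1]).

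The corresponding spaces for K3 surfaces are connected. Apostolov discovered that this fails in higher dimensions, even when the polarization type is fixed. Consider pairs $(T,h)$, where $T$ is a positive definite even lattice of rank two with discriminant $4d(n-1)/t^2$, and $h\in T$ is a primitive vector with $(h,h)=2d$ and $h^{\perp}\cong\langle 2n-2\rangle$. Write $\Sigma_n^{d,t}$ for the set of these pairs up to isometry. His main theorem ([Apo, Thm. 2.1, Prop. 2.3, Cor. 2.4]) states that \emph{the connected components of $\mathcal V_n^{d,t}$ are in bijection with $\Sigma_n^{d,t}$}.

Apostolov's proof combines the Global Torelli theorem, Markman's description of parallel-transport operators, and Nikulin's theory of lattice embeddings. The shortest treatment known to me is due to Song ([Son, Ch. 2, 3], see also [BBBF, Prop. 3.5]), who replaces the embeddings by Eichler's criterion. In both, the hard step is quoted. It is Markman's theorem that the monodromy group consists of the orientation-preserving isometries acting by $\pm1$ on the discriminant group. One inclusion is proved in [Mar1], using equivalences of derived categories and the deformation theory of moduli spaces of stable sheaves. The other is proved in [Mar2], using [Mar1] and integral generators for the cohomology of these moduli spaces.

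The proof below uses neither inclusion, and it needs no moduli of sheaves, Mukai lattice or embedding theorems. It rests on two observations.
\begin{itemize}
\item For $n\geq3$, the classes in $H^4(S^{[n]},\com)$ killed by the $(n-2)$-nd power of the symplectic form make up a line. The binomial theorem produces a generator, and its coefficients give the invariant which separates the components.
\item A product of two conjugates of Beauville's involution is an Eichler transvection. Together with the monodromy of $S$, it brings every polarization to a normal form.
\end{itemize}
Like the earlier proofs, we rely on the Global Torelli theorem. The results that we quote are stated at the start of Ch. 2. The bijection is proved in Ch. 3, for all $n$, $d$ and $t$. In Ch. 4 we count the components, both in total and for each polarization type.

Several ideas are borrowed. It was Markman who located the obstruction in $H^4$, in the form of a map $H^2\ra H^4/\mathrm{Sym}^2H^2$ that is invariant up to sign ([Mar2]). The plan of generating monodromy from that of the surface and from geometric reflections is also his ([Mar1]). Our normal form argument is a special case of Eichler's (cf. [GHS2, Ch. 3]). The resulting congruence appears in [GHS1, Prop. 3.6], and its solutions label the components in [BBBF]. The passage from orbits to components follows [Mar3, Ch. 7] and [Son, Ch. 2]. What is new, to my knowledge, is the use of the two observations above to prove Thm. 2.2 and Prop. 2.3 directly.

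\section{Monodromy Invariants}

In this section we attach a residue class to a primitive vector and show that, together with the degree and the divisibility, it classifies monodromy orbits.

Put $m:=n-1$. Fix a K3 surface $S\subset\mathbb P^{n+1}$ of degree $2n$ whose Picard group is generated by the hyperplane class $H$, and put $X_0:=S^{[n]}$. Integral cohomology is taken modulo torsion. By [Bea1] there is an orthogonal decomposition
\[
\Lambda:=H^2(X_0,\intg)=L\oplus\intg\delta,\qquad (\delta,\delta)=-2m.
\]
Here $2\delta$ is the class of the divisor $E$ of non-reduced subschemes, and $L\cong H^2(S,\intg)\cong U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. We write $\alpha_S$ for the class on $S$ corresponding to $\alpha\in L$. Thus $\alpha$ is the pull-back of the class $\sum_i \mathrm{pr}_i^*\alpha_S$ from the symmetric product $S^{(n)}$.

Let $G\subset O(\Lambda)$ be the \emph{monodromy group}, i.e. the group of isometries given by parallel transport from $X_0$ to itself in families of IS manifolds. Let $\mathfrak M$ be the connected component of the moduli space of marked IS manifolds which contains $(X_0,\mathrm{id})$. Its points are the pairs $(X,\eta)$ such that $\eta:H^2(X,\intg)\ra\Lambda$ is given by parallel transport. Such an $\eta$ extends to an isomorphism of cohomology rings, and for each $X$ of $K3^{[n]}$-type these markings form one $G$-orbit. The period map is
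\[
P:\mathfrak M\ra\Omega:=\{[y]\in\mathbb P(\Lambda_{\com})\ |\ (y,y)=0,\ (y,\bar y)>0\},\quad (X,\eta)\mapsto\eta(H^{2,0}(X)).
\]

We use the following results.
\begin{itemize}
\item[(A)] \emph{Torelli} ([Huy1], [Ver], cf. [Mar3, Thm. 2.2]). The map $P$ is a surjective local isomorphism. If $\Lambda\cap y^{\perp}=\intg h$ with $(h,h)>0$, then the fiber over $[y]$ is a single point $(X,\eta)$, and one of $\pm\eta^{-1}(h)$ is ample.

\item[(B)] \emph{K3 surfaces} ([Bor], cf. [Huy3, Ch. 7, 14]). The monodromy group of $S$ is the group $O^+(L)$ of isometries preserving the orientation of positive 3-spaces. It is transitive on primitive vectors of any given square. Taking Hilbert schemes (Douady spaces) in families gives $O^+(L)\subset G$, acting trivially on $\delta$.

\item[(C)] \emph{Beauville's involution} ([Bea2, Ch. 6]). The span of $n$ general points of $S$ meets $S$ in $n$ further points. This defines a birational involution of $X_0$, which acts on $\Lambda$ by
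\[
\rho_r(x):=(x,r)r-x,\qquad r:=H-\delta
\]
([Deb], [OG, Ch. 4.1]). Birational maps of IS manifolds act on $H^2$ by parallel transport ([Huy2, Cor. 2.7], cf. [Mar3, Ch. 3.1]), so $\rho_r\in G$.

\item[(D)] \emph{Hodge numbers} ([GS]). For $n\geq3$ the manifold $X_0$, and hence every manifold of $K3^{[n]}$-type, has $h^{4,0}=1$, $h^{1,1}=21$ and $h^{3,1}=22$.

\item[(E)] \emph{Wu's formula for a map} ([AH, 3.2], applied to $\mathrm{Sq}^2$). Let $\pi:Y\ra X$ be a holomorphic map of compact complex manifolds of equal dimension, and let $y\in H^2(Y,\intg)$. Then
\[
(\pi_*y)^2\equiv\pi_*\bigl(y^2+(K_Y-\pi^*K_X)\,y\bigr)\pmod 2 .
\]
\end{itemize}

For $h\in\Lambda$, let $c(h):=-(h,\delta)/2m$ be the coefficient of $\delta$ in $h$. If $g\in O(\Lambda)$, then $(g\delta,\Lambda)=2m\intg$. As $L$ is unimodular, we can write
\begin{equation}\label{mult}
g\delta=u(g)\,\delta+2m\lambda,\qquad u(g)\in\intg,\ \lambda\in L.
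\end{equation}
Taking the square of this vector, and pairing it with a vector $h$ of divisibility $t$, we obtain
\begin{equation}\label{res}
u(g)^2\equiv1\pmod{4m},\qquad c(g^{-1}h)\equiv u(g)\,c(h)\pmod t .
\end{equation}
Our first goal is to show that $u(g)\equiv\pm1\pmod{2m}$ for $g\in G$.

Assume $n\geq3$. Consider the triples $(\xi,x,z)\in X_0\times S\times S^{(n-2)}$ such that $x+z$ is reduced and $2x+z$ is the cycle of $\xi$. Let $R$ be the closure of this set, with projections $p:R\ra X_0$ and $q:R\ra S$. It is an irreducible variety, which $p$ maps birationally onto $E$. Capping with $[R]$ and pushing forward defines a map $p_*:H^i(R)\ra H^{i+2}(X_0)$ with $p_*1=2\delta$. Define linear maps $\nu,\psi:L\ra H^4(X_0,\intg)$ by
\[
\nu(\alpha):=p_*q^*\alpha_S,\qquad \psi(\alpha):=m\,\nu(\alpha)-\delta\,\alpha .
\]
Geometrically, $\nu(\alpha)$ is the class of the subschemes having a double point on a cycle representing $\alpha_S$.

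\stat{Lemma 2.1.}
{\itshape Let $n\geq3$.
\begin{itemize}
\item[(a)] For each $\beta\in L$ there is a class $Z_\beta\in H_4(X_0,\intg)$ such that, for all $\alpha\in L$ and $h\in\Lambda$,
\[
\langle h\,\alpha,Z_\beta\rangle=-c(h)(\alpha,\beta),\qquad \langle\psi(\alpha),Z_\beta\rangle=(\alpha,\beta).
\]
In particular, $\psi$ is injective and takes primitive vectors to primitive vectors.
\item[(b)] $\nu(\alpha)\equiv\alpha^2\pmod 2$ for all $\alpha\in L$.
\item[(c)] If $y\in L_{\com}$ and $[y]\in\Omega$, then $\psi(y)$ spans the kernel of multiplication by $y^{n-2}$ on $H^4(X_0,\com)$.
\end{itemize}}

\proof
(a) Represent the Poincar\'e dual of $\beta_S$ by a smooth map $j$ from the 2-sphere $\mathbb S^2$ to $S$. Choose distinct points $x,x_1,\dots,x_{n-3}$ outside its image. Let $Z_\beta$ be the class of the map $\mathbb S^2\times\mathbb P(T_xS)\ra X_0$ which sends $(s,v)$ to the union of $j(s)$, the points $x_i$, and the double point at $x$ with direction $v$.

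The class $\alpha$ pulls back to a class of degree $(\alpha,\beta)$ coming from the first factor. The second factor is the exceptional curve of a transversal $A_1$-singularity of $S^{(n)}$, so $E$ has degree $-2$ on it, and $h$ has degree $-c(h)$. This gives the first formula.

Since $\alpha_S$ has a representative vanishing near $x$, the class $\nu(\alpha)$ is supported on subschemes which are non-reduced at some point other than $x$. Our cycle contains no such subscheme. Hence $\langle\nu(\alpha),Z_\beta\rangle=0$, and the second formula follows from the first. The last assertion holds because $L$ is unimodular.

(b) Let $Y$ be a resolution of the universal subscheme $\Xi\subset X_0\times S$, with projections $\pi:Y\ra X_0$ and $\pi_S:Y\ra S$. Apply (E) to $y=\pi_S^*\alpha_S$. We have $\pi_*y=\alpha$ and $K_{X_0}=0$, and $y^2$ is divisible by 2 since $L$ is even. Therefore $\alpha^2\equiv\pi_*(K_Y\,y)\pmod 2$.

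The class $K_Y$ is represented by the ramification divisor of $\pi$. The finite map $\Xi\ra X_0$ is \'etale outside $E$. Over a general point of $E$, the variety $\Xi$ is smooth, and the map is simply ramified at the double point and unramified at the other points. So the push-forward of the ramification divisor to $X_0\times S$ is the cycle $(p,q)_*[R]$; the divisors contracted by $Y\ra\Xi$ contribute zero. The projection formula gives $\pi_*(K_Y\,y)=\nu(\alpha)$.

(c) On $R$ we have $p^*y=2a+b$, where $a=q^*y_S$ and $b$ is the pull-back of $\sum_i\mathrm{pr}_i^*y_S$ from $S^{(m-1)}$. From $y_S^2=0$ we get $a^2=0$ and $b^m=0$. Hence
\[
(2a+b)^m=2m\,a\,b^{m-1}=2m\,a\,(2a+b)^{m-1}.
\]
Applying $p_*$ gives $2\delta\,y^m=2m\,\nu(y)\,y^{m-1}$, that is, $\psi(y)\,y^{n-2}=0$. By (a), $\psi(y)\neq0$.

It remains to see that the kernel is a line. By the surjectivity of $P$, we may replace $(X_0,y)$ by $(X,\sigma)$, where $X$ is of $K3^{[n]}$-type and $\sigma$ is its symplectic form. Wedging with $\sigma^{n-i}$ is a bundle isomorphism $\Omega_X^i\ra\Omega_X^{2n-i}$, so $\sigma^{n-i}:H^{i,j}\ra H^{2n-i,j}$ is bijective for $i\leq n$. Thus $\sigma^{n-2}$ is injective on $H^{0,4}$, $H^{1,3}$ and $H^{2,2}$, and also on $H^{4,0}=\com\sigma^2$. It maps $\sigma H^{1,1}$, and a fortiori $H^{3,1}$, onto $H^{2n-1,1}\cong H^{1,1}$. By (D), its kernel has dimension $22-21=1$.
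\done

\stat{Theorem 2.2.}
\emph{If $g\in G$, then $u(g)\equiv\pm1\pmod{2m}$.}

\proof
For $n=2$ this follows from (\ref{res}), so let $n\geq3$. Extend $g$ to a graded automorphism of the ring $H^*(X_0,\intg)$. The primitive sublattice $L':=L\cap g^{-1}L$ has corank at most one in $L$. So $L'_{\rea}$ contains a positive plane, and the isotropic cone of $L'_{\com}$ is irreducible and spans $L'_{\com}$. The vectors $y\in L'_{\com}$ with $[y]\in\Omega$ form a non-empty open subset $W$ of this cone, which is therefore Zariski dense in it.

For $y\in W$, Lemma 2.1(c) applies to both $y$ and $gy$. Since $g$ respects products, we get
\[
g\psi(y)=\varepsilon_y\,\psi(gy),\qquad\varepsilon_y\in\com .
\]
If $B$ is a left inverse of the injective map $\psi g|_{L'_{\com}}$, then $\varepsilon_y$ is an eigenvalue of $Bg\psi$. So $W$ is covered by finitely many subspaces of the form $\ker(g\psi-\varepsilon\psi g)$, and one of them contains the whole cone. It follows that $g\psi=\varepsilon\psi g$ on $L'$, for a single constant $\varepsilon$.

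Pick a primitive $\alpha\in L'$. By Lemma 2.1(a), both $g\psi(\alpha)$ and $\psi(g\alpha)$ are primitive, so $\varepsilon=\pm1$. Choose $\beta\in L$ with $(g\alpha,\beta)=1$, and evaluate the identity
\[
\varepsilon\,\psi(g\alpha)=m\,g\nu(\alpha)-(g\delta)(g\alpha)
\]
on $Z_\beta$. The result is
\[
\varepsilon=m\,\langle g\nu(\alpha),Z_\beta\rangle+u(g).
\]
By Lemma 2.1(b) and (a), $\langle g\nu(\alpha),Z_\beta\rangle\equiv\langle(g\alpha)^2,Z_\beta\rangle=0\pmod2$. Hence $u(g)\equiv\varepsilon\pmod{2m}$.
\done

So the residue $\pm c(h)$ modulo the divisibility is a monodromy invariant. We now show that there is no further one. By (B), we can fix a hyperbolic plane $U=\intg e+\intg f\subset L$ orthogonal to $H$, where $(e,e)=(f,f)=0$ and $(e,f)=1$.

\stat{Proposition 2.3.}
\emph{Two primitive vectors $h,h'\in\Lambda$ of the same square $2d$ and the same divisibility $t$ lie in the same $G$-orbit if and only if $c(h')\equiv\pm c(h)\pmod t$.}

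\proof
The condition is necessary by Thm. 2.2 and (\ref{res}). For the converse, consider the Eichler transvections
\[
\tau_a(x):=x+(x,f)a-(x,a)f-\tfrac12(a,a)(x,f)f,\qquad a\in U^{\perp}\subset\Lambda .
\]
They are isometries, and $\tau_a\tau_b=\tau_{a+b}$. The map $\tau_H$ fixes $\delta$ and is joined to the identity by the real isometries $\tau_{sH}$, $0\leq s\leq1$, so it lies in $O^+(L)$. The vector $H+f$ is primitive of square $2n$, so $\rho_{r+f}$ is conjugate to $\rho_r$ under $O^+(L)$ and belongs to $G$. Using $(r,r)=2$ and $(r,f)=0$, we compute
\[
\rho_{r+f}\rho_r(x)=x-(x,f)r+(x,r)f-(x,f)f=\tau_{-r}(x).
\]
Hence $G$ contains $\tau_H\tau_{-r}=\tau_\delta$. This map fixes $f$ and $L\cap U^{\perp}$ pointwise, and
\[
\tau_\delta(\delta)=\delta+2mf,\qquad\tau_\delta(e)=e+mf+\delta .
\]

Write $h=a\lambda+c\delta$, with $a\in\intg$ and $\lambda\in L$ primitive, so that $t=\gcd(a,2mc)$. By (B) we may assume that $\lambda\in U^{\perp}$. Then
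\[
\tau_\delta(h)=(a\lambda+2mcf)+c\delta,
\]
and the vector in parentheses is $t$ times a primitive vector of $L$. By (B) again, the orbit of $h$ contains a vector
\begin{equation}\label{normal}
h_c:=t(e+kf)+c\delta,\qquad k=(d+mc^2)/t^2,
\end{equation}
the value of the integer $k$ being forced by $(h_c,h_c)=2d$. The formulas for $\tau_\delta$ show that $\tau_\delta(h_c)=h_{c+t}$. So the orbit depends only on $d$, $t$ and $c$ modulo $t$. Finally, $c(\rho_rh)=-c-(h,r)\equiv-c\pmod t$, so the sign of $c$ does not matter.
\done

\section{Enumerating the components}

Fix positive integers $d$ and $t$ with $t\,|\gcd(2d,2m)$, and set
\[
C:=\{c\in(\intg/t\intg)^{\times}\ |\ d+mc^2\equiv0\pmod{t^2}\}.
\]
The congruence depends only on $c$ modulo $t$, because $t\,|\,2m$.

\stat{Theorem 3.1.}
\emph{Assign to a polarized manifold $(X,\ell)$ the residue $\pm c(\eta(\ell))$ modulo $t$, where $(X,\eta)\in\mathfrak M$. This induces a bijection from the set of connected components of $\mathcal V_n^{d,t}$ onto $C/\{\pm1\}$.}

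\proof
Let $h=a\lambda+c\delta$, with $\lambda\in L$ primitive, be a primitive vector of square $2d$ and divisibility $t$. Then $t\,|\,a$, $\gcd(a,c)=1$ and $d+mc^2=a^2(\lambda,\lambda)/2$, so $c\in C$. Conversely, every $c\in C$ arises from such a vector, namely (\ref{normal}). By Prop. 2.3, the $G$-orbits of these vectors are thus classified by $C/\{\pm1\}$.

For such an $h$, let $\mathfrak M_h\subset\mathfrak M$ be the set where $\eta^{-1}(h)$ is ample. The forgetful map $\mathfrak M_h\ra\mathcal V_n^{d,t}$ is continuous and open, since locally it is the quotient of the Kuranishi space of a polarized manifold by its finite automorphism group. The images of these maps cover $\mathcal V_n^{d,t}$. The images of $\mathfrak M_h$ and $\mathfrak M_{h'}$ coincide if $h'\in Gh$, and are disjoint otherwise. It therefore suffices to show that $\mathfrak M_h$ is non-empty and connected.

The positive 3-spaces in $\Lambda_{\rea}$ are parametrized by a contractible space, so they can be oriented coherently. As $\mathfrak M$ and all K\"ahler cones are connected, we can arrange that $\eta(\mathrm{Re}\,\sigma),\eta(\mathrm{Im}\,\sigma),\eta(\kappa)$ is positively oriented for every $(X,\eta)\in\mathfrak M$ with symplectic form $\sigma$ and K\"ahler class $\kappa$. The domain $\Omega\cap h^{\perp}$ has two connected components. Let $\Omega_h$ be the one on which $\mathrm{Re}\,y,\mathrm{Im}\,y,h$ is positively oriented, and let $D\subset\Omega_h$ be the subset where $\Lambda\cap y^{\perp}=\intg h$. It is the complement of countably many complex hypersurfaces, hence dense and connected. By (A) and the choice of orientation,
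\[
P^{-1}(D)\subset\mathfrak M_h\subset P^{-1}(\Omega_h).
\]
Since $P$ is a local homeomorphism which is bijective over $D$, the set $P^{-1}(D)$ is homeomorphic to $D$ and dense in $P^{-1}(\Omega_h)$. So $\mathfrak M_h$ has a non-empty dense connected subset.
\done

\stat{Proposition 3.2.}
\emph{There is a natural bijection $\Sigma_n^{d,t}\ra C/\{\pm1\}$.}

\proof
Let $(T,h)$ represent an element of $\Sigma_n^{d,t}$, and let $v$ generate $h^{\perp}$. Comparing discriminants, we see that $\intg h\oplus\intg v$ has index $t$ in $T$. So $h$ is $t$ times a generator of $T/\intg v\cong\intg$, which means that
\begin{equation}\label{T}
T=\intg v+\intg w,\qquad w=(h-cv)/t,
\end{equation}
for an integer $c$. The pair determines $c$ modulo $t$ up to the sign coming from the choice of $v$, and $\pm c$ modulo $t$ determines the pair. Now start from orthogonal vectors $h,v$ of squares $2d,2m$ and any integer $c$, and define $T$ by (\ref{T}). Then
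\[
(v,w)=-2mc/t\in\intg,\qquad(w,w)=2(d+mc^2)/t^2,\qquad h=tw+cv .
\]
So $T$ is an even lattice containing $h$ as a primitive vector exactly when $c\in C$, and in that case $(T,h)$ defines an element of $\Sigma_n^{d,t}$.
\done

Combining the two statements gives Apostolov's theorem.

\stat{Corollary 3.3.}
\emph{For all $n\geq2$, $d\geq1$ and $t\,|\gcd(2d,2n-2)$, the connected components of $\mathcal V_n^{d,t}$ are in natural bijection with $\Sigma_n^{d,t}$.}
\done

\section{Computations}

It remains to count residues. Let $\varphi$ be Euler's function, and let $s(N)$ be the number of square roots of $1$ in $\intg/N\intg$. If $N$ has $j$ odd prime divisors, then $s(N)$ equals $2^j$ for $4\nmid N$, $2^{j+1}$ for $N\equiv4\pmod8$, and $2^{j+2}$ for $8\,|\,N$. The next statement takes the place of the list of cases in [Apo, Prop. 3.1].

\stat{Proposition 4.1.}
{\itshape Put $b:=\gcd(m,t^2)$ and $N:=t^2/b$. The set $\Sigma_n^{d,t}$ is non-empty if and only if $b\,|\,d$ and $-(d/b)(m/b)^{-1}$ is the square of a unit modulo $N$. In that case $|\Sigma_n^{d,t}|=1$ for $t\leq2$, and
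\[
|\Sigma_n^{d,t}|=\frac{s(N)\,\varphi(t)}{2\,\varphi(N)}\qquad\text{for }t>2 .
\]}

\proof
The congruence $mc^2\equiv-d\pmod{t^2}$ forces $b\,|\,d$. It is then equivalent to $(m/b)c^2\equiv-d/b\pmod N$, where $m/b$ is a unit. If this has a solution in $(\intg/N\intg)^{\times}$, it has $s(N)$ of them, and each lifts to $\varphi(t^2)/\varphi(N)=t\varphi(t)/\varphi(N)$ units modulo $t^2$. Each element of $C$ accounts for $t$ of these lifts, so $|C|=s(N)\varphi(t)/\varphi(N)$. For $t>2$ the group $\{\pm1\}$ acts freely on $C$. For $t\leq2$ there is only one unit modulo $t$.
\done

Next we sort the components by polarization type. The resulting number is that of [Son, Prop. 3.4].

\stat{Proposition 4.2.}
\emph{The components labelled by $c,c'\in C$ have the same polarization type if and only if $c'\equiv\pm c$ modulo each prime power dividing $t$, where the sign may depend on the prime. Hence, if exactly $k$ of the factors in the prime power decomposition of $t$ exceed $2$, each polarization type of divisibility $t$ has $2^{\max(k-1,0)}$ components.}

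\proof
Every integer $u$ with $u^2\equiv1\pmod{4m}$ equals $u(g)$ for some $g\in O(\Lambda)$. Indeed, choose $\lambda\in L$ with $(\lambda,\lambda)=(u^2-1)/2m$, and put $\delta':=u\delta+2m\lambda$, as in (\ref{mult}). Then $(\delta',\delta')=-2m$ and $(\delta',\Lambda)\subset2m\intg$, so $\Lambda=(\delta')^{\perp}\oplus\intg\delta'$. The first summand is even and unimodular of signature $(3,19)$, hence isometric to $L$. So some $g\in O(\Lambda)$ sends $\delta$ to $\delta'$.

By (\ref{res}) and Prop. 2.3, the two types therefore agree if and only if $c'\equiv uc\pmod t$ for some $u$ with $u^2\equiv1\pmod{4m}$. The last condition says that $u\equiv\pm1$ modulo each prime power dividing $2m$. Both claims now follow from the Chinese remainder theorem.
\done

\noindent\textbf{Remarks.}

(1) \textbf{Example:} Let $n=7$, $2d=276$ and $t=12$. Then $C=\{\pm1,\pm5\}$, and the two components correspond to the vectors
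\[
12(e+f)+\delta\qquad\text{and}\qquad12(e+2f)+5\delta .
\]
Since $5\equiv1\pmod4$ and $5\equiv-1\pmod3$, they have the same polarization type. So the moduli space of a fixed polarization type can be disconnected. More generally, let $t$ be a product of $k\geq1$ distinct odd primes, and take $n=t+1$ and $d=t^2-t$. Then $1\in C$, and the corresponding type has $2^{k-1}$ components.

(2) The bijection of Cor. 3.3 is the one defined in [Apo]. There $\Lambda$ is identified with the orthogonal complement of $v=(1,0,-m)$ in the Mukai lattice, with $\delta=(1,0,m)$ up to sign, and $T$ is the saturation of $\intg h\oplus\intg v$. For the vector (\ref{normal}), this saturation is spanned by $v$ and $(h_c-cv)/t=(0,e+kf,2mc/t)$, in agreement with (\ref{T}).

(3) Markman's description of $G$ is a by-product of Ch. 2. Elements of $G$ preserve the orientation used in the proof of Thm. 3.1, and satisfy $u(g)\equiv\pm1\pmod{2m}$. Conversely, let $g\in O(\Lambda)$ have these two properties. Prop. 2.3 makes no assumption on the sign of $d$, so it gives $g'\in G$ with $g'g\delta=\delta$. Then $g'g\in O^+(L)\subset G$, and so $g\in G$. The finer results of [Mar1] and [Mar2], on the action of monodromy on the whole cohomology ring, are not recovered in this way.

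\end{document}
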